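\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\pd}[1]{\tfrac{\partial}{\partial #1}}

\begin{document}

\title{Contact Systems for Curves \\ and Derivatives of First Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pasillas-L\'epine and Respondek that
characterizes the canonical contact system on $J^n(\R,\R^m)$. We apply
Frobenius' theorem once, to obtain $m+1$ functions, and get all other
coordinates from them by differentiation. No characteristic distribution is
used. The argument covers all $m\geq1$ and $n\geq1$, and at singular points it
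yields the extended Kumpera-Ruiz normal forms.
\end{abstract}

\section*{Introduction}

Let $J^n(\R,\R^m)$ be the space of $n$-jets of curves $t\mapsto u(t)\in\R^m$.
Write $x_0^0$ for $t$, and $x_j^k$ for the coordinate that records the $k$-th
derivative of $u_j$. The jet of any curve satisfies
\begin{equation}\label{contact}
dx_j^{k-1}-x_j^k\,dx_0^0=0,\quad\text{for }1\leq j\leq m\text{ and }1\leq k\leq n,
\end{equation}
and the distribution defined by these equations is the \emph{canonical contact
system}. One wants to recognize it when it is written in other coordinates.

For $m=1$ the answer at generic points goes back to Engel, von Weber,
Cartan~\cite{cartan} and Goursat. Kumpera and Ruiz~\cite{kumpera-ruiz} found
normal forms at the remaining points, and Murray~\cite{murray} separated the
two kinds of points by means of the Lie flag. Bryant~\cite{bryant} treated jets
of order one, and Yamaguchi~\cite{yamaguchi} jets of higher order, in several
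variables. For curves, Pasillas-L\'epine and Respondek~\cite{PR} gave a
criterion in terms of corank one involutive subdistributions, together with
normal forms at singular points; see also Kumpera and
Rubin~\cite{kumpera-rubin}. Mormul~\cite{mormul} derived the normal forms from
Cartan prolongations. It is now known that one involutive subdistribution is
enough: see~\cite{survey} (recalled in~\cite{LNR}) for regular points, and
Shibuya and Yamaguchi~\cite{SY} and Adachi~\cite{adachi} for arbitrary points.
Vassiliou~\cite{vassiliou} gave a constructive treatment, at generic points, of
the larger class of partial prolongations.

\medskip

The proofs known to us go through the characteristic distributions of the
members of the derived flag. One determines their ranks and their positions in
the flag, integrates them, and then normalizes the distribution in the
resulting coordinates. In~\cite{PR} this takes four incidence lemmas, an
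intermediate normal form, a lifting of diffeomorphisms by linear fractional
maps, and Cartan's theorem on the equivalence of frames. The results
of~\cite{SY} and~\cite{adachi} recover the same chain of characteristic
distributions from a weaker hypothesis.

The purpose of this paper is to do without that chain. Our induction carries
only $m+1$ functions, whose differentials are independent on one member of the
derived flag and proportional on the next smaller one.
Lemma~\ref{lem-diff} says that differentiating $m$ of them with respect to the
remaining one moves this property one step down the flag. Its proof consists of
the identity $d(du-v\,dt)=dt\wedge dv$ and a continuity argument, which takes
care of singular points. A coordinate, once constructed, is never changed.

The theorems are not new, and neither are the formulas for the coordinates.
Working down from the end of the derived flag is classical for
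$m=1$~\cite{cartan}. At regular points, contact coordinates are computed by
differentiating first integrals in~\cite{survey} and~\cite{vassiliou}. Iterated
quotients of differentials give the standard charts of the Semple tower
(Lejeune-Jalabert~\cite{LJ}), and our maps $z^k$ correspond to the ``active
coordinates'' of~\cite{CCKS}. The density remark in Lemma~\ref{lem-diff} has a
counterpart in the proof of \cite[Theorem~4.1]{vassiliou}, where it serves to
restrict to generic points. Our contribution is the observation that this
recursion can be run directly on the unknown distribution, at every point, and
that it proves the theorems by itself.

\medskip

Section~\ref{sec-contact} states the characterization of the contact system.
Section~\ref{sec-adapted} translates its hypothesis into a property of first
integrals. Section~\ref{sec-KR} states the normal form theorem, and
Section~\ref{sec-proofs} proves both results. The Appendix, which the proofs do
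not use, explains a necessary adjustment to the list of normal forms
of~\cite{PR}.

\section{Characterization of the Contact System}\label{sec-contact}

Fix $m\geq1$ and $n\geq1$, a manifold $M$ of dimension $(n+1)m+1$, a
distribution $\D$ of rank $m+1$ on $M$, and a point $p$. All objects are smooth
and are considered on a neighborhood of $p$, which we shrink when needed. The
\emph{derived flag} and the \emph{Lie flag} start from $\D^{(0)}=\D_0=\D$ and
continue by
\[
\D^{(i+1)}=\D^{(i)}+[\D^{(i)},\D^{(i)}],\qquad \D_{i+1}=\D_i+[\D,\D_i].
\]
Thus $\D_i\subset\D^{(i)}$. Following~\cite{mormul}, \cite{SY}
and~\cite{adachi}, we say that $\D$ \emph{generates a special flag} if
$\D^{(i)}$ has constant rank $(i+1)m+1$ for $0\leq i\leq n$, and $\D^{(n-1)}$
contains an involutive subdistribution $\mathcal{L}$ of corank one. In that case
$\D^{(n)}=TM$.

\begin{theorem}[contact systems]\label{thm-contact}
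The following conditions are equivalent.
\begin{enumerate}
\item[(a)] A local diffeomorphism, defined near $p$, carries $\D$ to the
canonical contact system on $J^n(\R,\R^m)$.
\item[(b)] Near $p$, and for $0\leq i\leq n$, both $\D^{(i)}$ and $\D_i$ have
constant rank $(i+1)m+1$, and $\D^{(i)}$ has an involutive subdistribution of
corank one.
\item[(c)] $\D$ generates a special flag near $p$, and $\D_n(p)=T_pM$.
\end{enumerate}
The diffeomorphism in (a) can be chosen to send $p$ to the origin.
\end{theorem}

\noindent The equivalence of (a) and (b) is Theorem~1.1 of~\cite{PR}.

\section{First Integrals and Adapted Maps}\label{sec-adapted}

Assume that $\D$ generates a special flag. The \emph{rank on $\D^{(i)}$} of a
map $z=(z_0,\ldots,z_m):M\to\R^{m+1}$, at a point $q$, is the rank of the
restriction of $dz$ to $\D^{(i)}(q)$.

\begin{definition}[adapted maps]
Let $0\leq i\leq n$. The map $z$ is \emph{adapted to $\D^{(i)}$} if, at all
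points near $p$, it has rank $m+1$ on $\D^{(i)}$ and, when $i\geq1$, rank at
most one on $\D^{(i-1)}$.
\end{definition}

The second rank is then exactly one, because $\D^{(i-1)}$ has corank $m$ in
$\D^{(i)}$. An adapted map stays adapted when it is composed with a
diffeomorphism of $\R^{m+1}$. In particular, we may permute its components and
add constants to them.

There exists a map adapted to $\D^{(n)}=TM$. Indeed, $\mathcal{L}$ has corank
$m+1$ in $TM$, so Frobenius' theorem gives a submersion $z$ into $\R^{m+1}$
with $\ker dz=\mathcal{L}$. Its rank on $\D^{(n-1)}$ is the corank of
$\mathcal{L}$ in $\D^{(n-1)}$, which is one. This is our only use of
$\mathcal{L}$.

\section{Normal Forms at Singular Points}\label{sec-KR}

We define vector fields $\kappa^k=(\kappa_0^k,\ldots,\kappa_m^k)$ on
$J^n(\R,\R^m)$, for $0\leq k\leq n$, starting from
$\kappa_j^0=\partial/\partial x_j^0$, for $0\leq j\leq m$. At step $k\geq1$
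choose a \emph{pivot} $s_k\in\{0,\ldots,m\}$ and a parameter $c^k\in\R^m$. Let
$\tau_k$ be the permutation of $\{0,\ldots,m\}$ that exchanges $0$ and $s_k$
(the identity if $s_k=0$), and put
\begin{equation}\label{kappa}
\kappa_j^k=\pd{x_j^k}\quad(1\leq j\leq m),\qquad
\kappa_0^k=\kappa_{s_k}^{k-1}+\sum_{j=1}^m(x_j^k+c_j^k)\,\kappa_{\tau_k(j)}^{k-1}.
\end{equation}
We call $\kappa^n$ an \emph{extended Kumpera-Ruiz normal form} if
\begin{equation}\label{restrictions}
s_1=0,\qquad c^1=0,\qquad\text{and}\qquad c_j^k=0\ \text{ whenever }\ j\geq s_k\geq1.
\end{equation}
When all pivots and parameters vanish, $\kappa^n$ spans the canonical contact
system.

\begin{theorem}[normal forms]\label{thm-KR}
The distribution $\D$ generates a special flag near $p$ if and only if it is
spanned, in some coordinates centered at $p$, by an extended Kumpera-Ruiz normal
form. In that case every $\D^{(i)}$, for $0\leq i\leq n$, has an involutive
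subdistribution of corank one near $p$.
\end{theorem}

The pivots $0$ and $m$ give the regular and the singular prolongations
of~\cite{PR}. The other pivots amount to renumbering
$\kappa_1^{k-1},\ldots,\kappa_m^{k-1}$ before a singular prolongation. Such a
renumbering is implicit in the proof of \cite[Theorem~3.2]{PR}, although not in
its statement, and the Appendix shows that it cannot be avoided. With this
reading, which agrees with Mormul's list of $m+1$ operations~\cite{mormul}, that
theorem is contained in Theorem~\ref{thm-KR}.

We will need the Pfaffian equations of the normal forms. Put
$z^0=(x_0^0,\ldots,x_m^0)$ and, for $1\leq k\leq n$ and $1\leq j\leq m$,
\begin{equation}\label{dual}
z^k=(z_{s_k}^{k-1},x_1^k,\ldots,x_m^k),\qquad
\theta_j^k=dz_{\tau_k(j)}^{k-1}-(x_j^k+c_j^k)\,dz_{s_k}^{k-1}.
\end{equation}
None of $\kappa^k$, $z^k$, $\theta^k$ involves a variable $x_j^l$ with $l>k$.
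Induction on $k$ in~\eqref{kappa} therefore gives
$dz_i^k(\kappa_j^k)=\delta_{ij}$, for $0\leq i,j\leq m$, and shows that
$\theta^1,\ldots,\theta^k$ vanish on $\kappa^k$. In particular,
$\kappa_0^n,\ldots,\kappa_m^n$ are pointwise independent and are annihilated by
all the forms $\theta_j^k$.

\section{Proofs of the Two Theorems}\label{sec-proofs}

We prove two lemmas, then Theorem~\ref{thm-KR}, and finally
Theorem~\ref{thm-contact}. In both lemmas $\D$ is assumed to generate a special
flag.

\begin{lemma}[differentiation]\label{lem-diff}
Let $1\leq i\leq n$, and let $(t,u_1,\ldots,u_m)$ be adapted to $\D^{(i)}$, with
$dt\neq0$ on $\D^{(i-1)}(p)$. There are unique smooth functions
$v_1,\ldots,v_m$ such that the forms $\theta_j=du_j-v_j\,dt$ vanish on
$\D^{(i-1)}$. Moreover:
\begin{enumerate}
\item[(i)] $\D^{(i-1)}$ is the common kernel of $\theta_1,\ldots,\theta_m$ in
$\D^{(i)}$;
\item[(ii)] the map $(t,v_1,\ldots,v_m)$ is adapted to $\D^{(i-1)}$.
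\end{enumerate}
\end{lemma}

\begin{proof}
We work on a neighborhood of $p$ where the restriction of $dt$ to $\D^{(i-1)}$
vanishes nowhere. Since $(t,u)$ has rank one on $\D^{(i-1)}$, the restriction of
$du_j$ is a smooth multiple of that of $dt$, and this defines $v_j$. Since
$(t,u)$ has rank $m+1$ on $\D^{(i)}$, the $m$ forms $\theta_j$ are independent
on $\D^{(i)}$, and (i) follows by counting dimensions.

For sections $f$ and $g$ of $\D^{(i-1)}$ we have
$\theta_j([f,g])=-d\theta_j(f,g)$, that is,
\begin{equation}\label{bracket}
\theta_j([f,g])=dv_j(f)\,dt(g)-dv_j(g)\,dt(f).
\end{equation}
Suppose that a combination $a_0\,dt+\sum_{j=1}^m a_j\,dv_j$ vanishes on
$\D^{(i-1)}(p)$. By~\eqref{bracket}, the form $\sum_{j=1}^m a_j\theta_j$
annihilates all the vectors $[f,g](p)$. It also annihilates $\D^{(i-1)}(p)$, and
hence all of $\D^{(i)}(p)$. Therefore $a_1=\cdots=a_m=0$, and then $a_0=0$. So
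$(t,v)$ has rank $m+1$ on $\D^{(i-1)}$ at $p$, and thus near $p$.

It remains to bound the rank of $(t,v)$ on $\D^{(i-2)}$ when $i\geq2$. For
sections $f$ and $g$ of $\D^{(i-2)}$ the left side of~\eqref{bracket} is zero,
so $dv_j\wedge dt=0$ on $\D^{(i-2)}$. Hence the rank is one at every point $q$
such that $dt\neq0$ on $\D^{(i-2)}(q)$. These points are dense: if $dt$
annihilated $\D^{(i-2)}$ on a nonempty open set, it would annihilate the
brackets of its sections there, and hence $\D^{(i-1)}$. Having rank at most one
is a closed condition, so it holds everywhere.
\end{proof}

\begin{lemma}[independent variable]\label{lem-regular}
Let $t$, $u$ and $v$ be as in Lemma~\ref{lem-diff}, with $i=n$. Suppose that
$\D_n(p)=T_pM$ and that $dt=0$ on $\D(p)$. Then $m=1$, the map $(v,u-tv)$ is
adapted to $TM$, and $dv\neq0$ on $\D(p)$.
\end{lemma}

\begin{proof}
We have $n\geq2$, because $dt\neq0$ on $\D^{(n-1)}(p)$. Since
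$\D_{n-1}\subset\D^{(n-1)}$, the space $T_pM=\D_n(p)$ is spanned by
$\D^{(n-1)}(p)$ and the vectors $[f,g](p)$, with $f$ in $\D$ and $g$ in
$\D^{(n-1)}$. The surjection $\theta=(\theta_1,\ldots,\theta_m):T_pM\to\R^m$
vanishes on $\D^{(n-1)}(p)$ and, by~\eqref{bracket}, sends $[f,g](p)$ to
$dt(g)\,dv(f)$. Hence $dv$ maps $\D(p)$ onto $\R^m$. But $\D\subset\D^{(n-2)}$,
on which $dv$ has rank at most one by Lemma~\ref{lem-diff}(ii). So $m=1$ and
$dv\neq0$ on $\D(p)$.

Finally, $d(u-tv)=\theta-t\,dv$. The differentials of the Legendre transform
$(v,u-tv)$ thus span the same space as $dv$ and $\theta$. This space has rank
one on $\D^{(n-1)}=\ker\theta$, and rank two on $TM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-KR}]
Assume that $\D$ generates a special flag, and take a map
$z^0=(x_0^0,\ldots,x_m^0)$ adapted to $TM$. After an affine transformation of
$\R^{m+1}$, we have $z^0(p)=0$ and the line $dz^0(\D^{(n-1)}(p))$ is spanned by
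$(1,0,\ldots,0)$.

Let $1\leq k\leq n$, and suppose that $z^{k-1}$ is adapted to $\D^{(n-k+1)}$.
Then $dz_s^{k-1}\neq0$ on $\D^{(n-k)}(p)$ for some index $s$. Take $s_k=0$ if
$0$ is such an index, and otherwise let $s_k$ be the largest one. Apply
Lemma~\ref{lem-diff} to $t=z_{s_k}^{k-1}$ and $u_j=z_{\tau_k(j)}^{k-1}$, put
\[
c_j^k=v_j(p),\qquad x_j^k=v_j-c_j^k,
\]
and define $z^k$ and $\theta_j^k$ by~\eqref{dual}. By that lemma, $z^k$ is
adapted to $\D^{(n-k)}$, and the forms $\theta_j^k$ cut out $\D^{(n-k)}$ in
$\D^{(n-k+1)}$. Conditions~\eqref{restrictions} follow from our choices of $z^0$
and $s_k$, since $c_j^k=0$ whenever $du_j=0$ on $\D^{(n-k)}(p)$.

After $n$ steps we have $(n+1)m+1$ functions $x_j^k$ that vanish at $p$, and
$\D$ is the common kernel of all the $\theta_j^k$. A vector of $T_pM$
annihilated by all the $dx_j^k$ is annihilated by all the $\theta_j^k$, so it
lies in $\D(p)$. It is also annihilated by $dz^n$, which is injective on
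$\D(p)$, so it is zero. The functions $x_j^k$ are therefore coordinates centered
at $p$. In these coordinates the $m+1$ independent vector fields $\kappa_j^n$
are annihilated by the forms~\eqref{dual}, and so they span $\D$.

Conversely, let $\D$ be spanned by $\kappa^n$. Denote by $\V_k$ the involutive
distribution spanned by the $\partial/\partial x_j^l$ with $k\leq l\leq n$ and
$1\leq j\leq m$. For $k\geq1$, the bracket of $\partial/\partial x_j^l$ with
$\kappa_0^k$ is zero if $l>k$, and is $\kappa_{\tau_k(j)}^{k-1}$ if $l=k$. The
first derived distribution of $\V_k\oplus(\kappa_0^k)$ is thus
$\V_k\oplus(\kappa_0^{k-1},\ldots,\kappa_m^{k-1})=\V_{k-1}\oplus(\kappa_0^{k-1})$.
It follows that, on all of $J^n(\R,\R^m)$,
\begin{equation}\label{flag}
\D^{(n-k)}=\V_k\oplus(\kappa_0^k),\quad\text{for }0\leq k\leq n.
\end{equation}
This gives the required ranks and involutive subdistributions.
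\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-contact}]
The canonical contact system satisfies~\eqref{flag}, and its Lie flag equals its
derived flag because
$[\partial/\partial x_j^k,\kappa_0^n]=\partial/\partial x_j^{k-1}$. So (a)
implies (b). Clearly (b) implies (c).

Assume (c). Take a map adapted to $TM$, and order its components so that the
first has nonzero differential on $\D^{(n-1)}(p)$. If this differential vanishes
on $\D(p)$, pass to the map given by Lemma~\ref{lem-regular}. In either case we
get a map $(t,u)$ adapted to $TM$ and a section $f$ of $\D$ with $dt(f)=1$.
Normalize $t(p)=0$ and replace each $u_j$ by
\[
u_j-\sum_{k=0}^n(\mathrm{L}_f^ku_j)(p)\,\frac{t^k}{k!},
\]
where $\mathrm{L}_f$ denotes differentiation along $f$. The map is still
adapted, and now $(\mathrm{L}_f^ku_j)(p)=0$ for $0\leq k\leq n$.

Run the preceding construction from $z^0=(t,u)$, which already has the required
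normalization. Since $f$ belongs to every $\D^{(n-k)}$ and $dt(f)=1$, every
pivot is $0$ and $z_0^k=t$ throughout. The relation $\theta_j^k(f)=0$ reads
$x_j^k+c_j^k=\mathrm{L}_fx_j^{k-1}$, so by induction $c_j^k=0$ and
$x_j^k=\mathrm{L}_f^ku_j$. The equations $\theta_j^k=0$ of $\D$ are therefore
exactly~\eqref{contact}, in coordinates centered at $p$.
\end{proof}

\appendix

\section{Appendix}

We check that Theorem~\ref{thm-KR} would be false if only the pivots $0$ and $m$
were allowed, as in the literal statement of \cite[Theorem~3.2]{PR}. The example
is Mormul's class 1.2.3, and the tangency that distinguishes it is pointed out
in \cite[Example~3]{mormul-pelletier}.

\begin{lemma}[a third pivot]
Let $m\geq2$ and $n=3$. The germ at zero of the normal form with pivots
$(0,m,1)$ and zero parameters is not equivalent to the germ at zero of any
normal form whose pivots lie in $\{0,m\}$.
\end{lemma}

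\begin{proof}
For a distribution $\D$ spanned by a normal form, consider the invariantly
defined set $\Sigma=\{q:\D_3(q)\neq T_qM\}$. By~\eqref{flag}, the map $z^0$ is
adapted to $TM$ near every point, and $dx_0^0\neq0$ on $\D^{(2)}$. Since
$m\geq2$, Lemma~\ref{lem-regular} shows that $q\in\Sigma$ if $dx_0^0=0$ on
$\D(q)$. If $dx_0^0\neq0$ on $\D(q)$, the proof of Theorem~\ref{thm-contact}
identifies $\D$ near $q$ with the canonical contact system, so $q\notin\Sigma$.
By~\eqref{kappa} and~\eqref{restrictions}, $\Sigma$ is thus the zero set of
\[
dx_0^0(\kappa_0^3)=\prod_{k\,:\,s_k\neq0}x_{s_k}^k .
\]

For the pivots $(0,m,1)$ this set is the union of the hyperplanes $x_m^2=0$ and
$x_1^3=0$. The space $\D(0)$, spanned by $\partial/\partial x_1^2$ and the
$\partial/\partial x_j^3$, is tangent to the first of them. If all pivots lie in
$\{0,m\}$, then $\Sigma$ is empty or a single hyperplane, except for the pivots
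$(0,m,m)$. In that case it is the union of $x_m^2=0$ and $x_m^3=0$, and $\D(0)$
is tangent to neither, because $dx_m^2(\kappa_0^3)=dx_m^3(\kappa_m^3)=1$.
\end{proof}

\end{document}
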